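\documentclass[reqno,11pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}

\newcommand{\Hom}{\operatorname{Hom}}
\newcommand{\Ext}{\operatorname{Ext}}
\newcommand{\rad}{\operatorname{rad}}
\newcommand{\rk}{\operatorname{rk}}
\newcommand{\wh}{\widehat}

\newtheorem{Thm}{Theorem}[section]
\newtheorem{Prop}[Thm]{Proposition}
\newtheorem{Lemma}[Thm]{Lemma}
\newtheorem{Cor}[Thm]{Corollary}
\theoremstyle{remark}
\newtheorem{Rmk}[Thm]{Remark}
\numberwithin{equation}{section}

\title[Cellular chains and CW left regular bands]{Cellular chains and the
representation theory of CW left regular bands: a short proof}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
The faces of a hyperplane arrangement, of an oriented matroid or of a CAT(0)
cube complex form a connected CW left regular band. Margolis, Saliola and
Steinberg found a quiver presentation for the algebra of any such semigroup,
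computed the minimal projective resolutions of its simple modules, and proved
that it is Koszul and that the open intervals of its support semilattice are
Cohen-Macaulay. We give a short, self-contained proof of their entire theorem.
A unitriangular map identifies the regular module with a cellular chain
complex, and the identity element, the resolutions and the presentation are
read off from the quotients of this one complex, over any commutative ring.
A retraction argument shows that the open intervals are even homotopy
Cohen-Macaulay.
\end{abstract}

\maketitle

\section{Introduction}
We first recall where the theorem comes from. We then state it and explain how
our proof differs from the earlier ones.

\subsubsection*{Hyperplane arrangements}
Bidigare, Hanlon and Rockmore~\cite{BHR} used the face monoid of a hyperplane
arrangement to analyze a family of Markov chains, and Brown~\cite{Brown}
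extended their analysis to all finite \emph{left regular bands}, that is,
semigroups in which $x^2=x$ and $xyx=xy$. Topology entered the subject when
Brown and Diaconis~\cite{BD} made the cellular chain complex of a zonotope into
a complex of modules for the face monoid. Saliola~\cite{SalFace} recognized
these complexes as minimal projective resolutions, and went on to present the
face algebra by a quiver with relations and to prove that it is Koszul. The
book of Aguiar and Mahajan~\cite{AM} studies these algebras in depth.

\subsubsection*{CW left regular bands}
Margolis, Saliola and Steinberg~\cite{MSS} isolated the hypothesis behind these
results. Let $B$ be a finite left regular band, ordered by $a\leq b$ if $ba=a$.
The \emph{support} of $b$ is $\sigma(b)=Bb$. Under inclusion, the supports form
a meet semilattice $\Lambda$, with minimum $\wh 0$. The \emph{contraction} of
$B$ to $X\in\Lambda$ is $B_{\geq X}=\{b\in B\mid \sigma(b)\geq X\}$. One calls
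$B$ a \emph{connected CW left regular band} if every $B_{\geq X}$ is the poset
of (non-empty) cells of a connected regular CW complex $\Sigma_X$. We put
$\Sigma=\Sigma_{\wh 0}$; its face poset is $B$. Let $\Bbbk_X$ denote the ground
ring $\Bbbk$, with $b\in B$ acting as $1$ if $\sigma(b)\geq X$ and as $0$
otherwise. Let $Q$ be the Hasse diagram of $\Lambda$, with an arrow $X\to Y$
for each cover $X\lessdot Y$. The following is~\cite[Theorem~1.1]{MSS}.

\begin{Thm}[Margolis, Saliola, Steinberg]\label{t:main}
The following hold for every connected CW left regular band $B$ and every field
$\Bbbk$.
\begin{enumerate}
\item $\Sigma$ is acyclic.
\item $\Lambda$ is graded.
\item The open intervals of $\Lambda$ are Cohen-Macaulay.
\item $\Bbbk B$ is unital and basic, and its quiver is $Q$.
\item $\Bbbk B\cong\Bbbk Q/I$, where the ideal $I$ has as a generator the sum
of all paths of length two.
\item $\Bbbk B$ is Koszul, and its Koszul dual is the incidence algebra of
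$\Lambda^{op}$.
\item The augmented cellular chain complex of $\Sigma_X$ is the minimal
projective resolution of the simple module $\Bbbk_X$.
\item $\Ext^q_{\Bbbk B}(\Bbbk_X,\Bbbk_Y)$ is $\Bbbk$ if $X\leq Y$ and
$q=\rk[X,Y]$, and is $0$ otherwise.
\item $\Bbbk B$ has global dimension $\dim\Sigma$.
\end{enumerate}
\end{Thm}

The proof in~\cite{MSS} builds a general theory first. It constructs orthogonal
idempotents, computes the radical, and uses both to produce an identity
element. It then obtains projective resolutions from semi-free actions on CW
posets and expresses $\Ext$ as relative cohomology. The presentation is deduced
with the help of Bongartz's description of $\Ext^2$~\cite{Bongartz}. Item~(3)
comes last, by way of Koszul duality and a theorem of Polo~\cite{Polo} and
Woodcock~\cite{Woodcock}. Much of that theory applies to left regular bands
that are not CW, about which we say nothing.

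The closest later work is that of Steinberg~\cite{StInt}. He gives a shorter
proof of the existence of an identity, valid for all connected bands, by
lifting an idempotent modulo the nilpotent kernel $\mathcal J$ of
$\Bbbk B\to\Bbbk\Lambda$. He also constructs integral quiver presentations of
band algebras through an analysis of $\mathcal J/\mathcal J^2$, and he proves
that~(5) holds over $\mathbb Z$. For extensions involving groups,
see~\cite{CS,StTop}.

\subsubsection*{The present proof}
Our argument rests on four observations.
\begin{itemize}
\item The isomorphism from $\Bbbk B$ to the cellular chains of $\Sigma$ can be
written down with no idempotents in hand: let $\Bbbk B$ act on a sum of cells,
one of each support. The preimage of this sum is the identity element.
\item The chain complex of each $\Sigma_X$ is a quotient of that of $\Sigma$.
Hence all the differentials are induced by right multiplication by a single
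element $\delta$, and $\delta^2=0$.
\item Exactness of these quotients in degrees $0$ and $1$ shows directly that
$\delta$ and the idempotents generate $\Bbbk B$, and that $\delta^2=0$ is the
only relation needed.
\item Each open interval of $\Lambda$ is a homotopy retract of a punctured
sphere.
\end{itemize}
Thus the radical and the $\Ext$-spaces need not be computed beforehand, and the
theorems of Bongartz, Polo and Woodcock are not used. We assume only textbook
facts about cell complexes and finite dimensional algebras. The resolutions and
the presentation are obtained over any commutative ring, so we recover
Steinberg's integral form of~(5). We prove~(3) in the stronger, homotopical,
form.

Several ingredients are inherited. The decomposition of $\Bbbk B$ into
Sch\"utzenberger representations is due to Saliola~\cite{SalQuiver} for
monoids. The action on cellular chains, the transport of orientations along it,
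and the use of the identity element to prove acyclicity are taken
from~\cite{MSS}. Sending arrows to components of the boundary map is the idea
of~\cite{SalFace} and~\cite[Section~6]{MSS}. The retraction is built by the
carrier method familiar from poset fiber theorems~\cite{BjTop,BWW,Quillen}.

\subsubsection*{Outline}
Section~\ref{s:prelim} collects the background and proves that $\Lambda$ is
graded. Section~\ref{s:res} constructs the identity element and the
resolutions. Section~\ref{s:quiver} gives the presentation and its homological
consequences. Section~\ref{s:cm} treats the intervals of $\Lambda$ and the
Koszul dual.

\section{Left regular bands and regular CW complexes}\label{s:prelim}
Throughout, $B$ is a connected CW left regular band and $\Bbbk$ is a
commutative ring with unit. For $Y\in\Lambda$, we put $L_Y=\sigma^{-1}(Y)$ and
fix an element $e_Y\in L_Y$. The material in this section is standard.

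\subsection{Regular CW complexes}
Write $\|P\|$ for the geometric realization of the order complex of a finite
poset $P$. We use two facts about a regular CW complex with face poset $P$;
see~\cite[Section~4.7]{OM} and~\cite[Chapter~IX]{Massey}.
\begin{itemize}
\item[(T1)] The complex may be identified with $\|P\|$ in such a way that the
closed cell $p$ is the ball $\|P_{\leq p}\|$, with boundary sphere
$\|P_{<p}\|$. Every maximal chain of $P_{\leq p}$ has length $\dim p$.
\item[(T2)] For $q\geq 1$, the cellular boundary of an oriented $q$-cell is the
sum of its $(q-1)$-faces, with coefficients $\pm1$. It generates the group of
reduced integral $(q-1)$-cycles of the boundary sphere.
\end{itemize}
By~(T2), any reduced integral cycle that is a sum of the $(q-1)$-faces of a
$q$-cell, with coefficients $\pm 1$, is the boundary of that cell in one of its
two orientations. We identify $\Sigma_X$ with $\|B_{\geq X}\|$ from now on.

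\subsection{The support semilattice}
We have $a\leq b$ if and only if $aB\subseteq bB$, so $B_{\leq b}=bB$. This
relation is antisymmetric because $ba=a$ and $ab=b$ give $b=ab=aba=a$.

\begin{Lemma}\label{l:basic}
Let $a,b\in B$.
\begin{enumerate}
\item $\sigma(b)\leq\sigma(a)$ if and only if $ba=b$. Moreover,
$\sigma(ab)=\sigma(a)\cap\sigma(b)$.
\item If $a<b$, then $\sigma(a)<\sigma(b)$.
\item The map $x\mapsto ax$ preserves order. If $\sigma(a)\geq\sigma(b)$, it
restricts to a poset isomorphism $bB\to abB$.
\end{enumerate}
\end{Lemma}
\begin{proof}
An element $x$ lies in $Ba$ exactly when $xa=x$. This gives the first claim and
the inclusion $Ba\cap Bb\subseteq Bab$; the reverse inclusion follows from
$ab=aba$. If $a\leq b$, then $\sigma(a)=\sigma(ba)\leq\sigma(b)$, and equality
forces $a=ba=b$. If $x\leq y$, then $(ay)(ax)=ayx=ax$, so $ax\leq ay$. Finally,
if $ba=b$, then left multiplication by $b$ inverts $bB\to abB$.
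\end{proof}

By~(1), a product lies in $B_{\geq X}$ if and only if both factors do. In
particular, $B_{\geq X}$ is a left regular band, with support semilattice
$\Lambda_{\geq X}$, and the lemma applies to it.

\begin{Prop}\label{p:graded}
Let $X\leq Y$ and $b\in L_Y$. The length of every maximal chain of $[X,Y]$ is
the dimension of the cell $b$ of $\Sigma_X$. In particular, $\Lambda$ is
graded.
\end{Prop}
\begin{proof}
Given a maximal chain $X=Z_0<\cdots<Z_n=Y$, put $b_n=b$ and
$b_{i-1}=b_ie_{Z_{i-1}}$. Then $\sigma(b_i)=Z_i$ and $b_0<\cdots<b_n$. By
Lemma~\ref{l:basic}(2), this chain is maximal in $(B_{\geq X})_{\leq b}$. Now
apply~(T1).
\end{proof}

This common length is the \emph{rank} $\rk[X,Y]$.

\section{Projective resolutions}\label{s:res}
In this section we identify both the regular module and the cellular chains of
$\Sigma$ with one explicit module $M$. Until we have an identity element, a
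$\Bbbk B$-module means a $\Bbbk$-module with a linear left action of $B$. We
regard any $\Bbbk B_{\geq X}$-module as a $\Bbbk B$-module by letting the
elements outside $B_{\geq X}$ act as zero.

\subsection{The regular module}
The action of $B_{\geq Y}$ on $L_Y$ by left multiplication gives the
\emph{Sch\"utzenberger representation} $\Bbbk L_Y$. It has basis
$\{[b]\mid b\in L_Y\}$, and
\[
a[b]=\begin{cases}[ab], & \text{if } \sigma(a)\geq Y,\\
0, & \text{otherwise.}\end{cases}
\]
It is generated by $[e_Y]$, since $[b]=b[e_Y]$. Let
$\lambda_Y\colon\Bbbk L_Y\to\Bbbk_Y$ be the homomorphism sending each $[b]$ to
$1$. Put
\[
M=\bigoplus_{Y\in\Lambda}\Bbbk L_Y
\qquad\text{and}\qquad
c=\sum_{Y\in\Lambda}[e_Y]\in M.
\]

\begin{Lemma}\label{l:regular}
The map $\Phi\colon\Bbbk B\to M$ given by $\Phi(x)=xc$ is an isomorphism of
$\Bbbk B$-modules.
\end{Lemma}
\begin{proof}
It is a homomorphism, and it is unitriangular with respect to the order on $B$
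because $\Phi(b)=[b]+\sum_{Y<\sigma(b)}[be_Y]$.
\end{proof}

\begin{Lemma}\label{l:hom}
$\Hom_{\Bbbk B}(\Bbbk L_Y,\Bbbk_Z)$ is $\Bbbk\lambda_Y$ if $Y=Z$, and is $0$
otherwise.
\end{Lemma}
\begin{proof}
Let $f$ be a homomorphism and $b\in L_Y$. Then $f[b]=e_Zf[b]=f(e_Z[b])$
vanishes unless $Z\geq Y$. Also, $f[b]=bf[e_Y]$ vanishes unless $Y\geq Z$, and
it equals $f[e_Y]$ if $Y=Z$.
\end{proof}

\subsection{Cellular chain complexes}
Left multiplication by $a\in B_{\geq X}$ preserves order, and so induces a
simplicial self-map of $\Sigma_X=\|B_{\geq X}\|$. This map takes the closed
cell $b$ into the closed cell $ab$, whose dimension is no larger by
Proposition~\ref{p:graded}. It therefore preserves skeleta. Hence the augmented
cellular chain complex $C_\bullet(\Sigma_X;\Bbbk)\to\Bbbk_X$ is a complex of
$\Bbbk B$-modules.

Let $M(X)$ be the quotient of $M$ by the summands $\Bbbk L_Y$ with $Y\ngeq X$,
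graded by
\[
M_q(X)=\bigoplus_{Y\geq X,\ \rk[X,Y]=q}\Bbbk L_Y.
\]

\begin{Prop}\label{p:chains}
There is a module endomorphism $d$ of $M$ such that:
\begin{enumerate}
\item $d^2=0$ and $d(\Bbbk L_Y)\subseteq\bigoplus_{Z\lessdot Y}\Bbbk L_Z$, so
that $d$ induces a differential on each $M(X)$;
\item for each $X$, the complex $M(X)$, augmented by $\lambda_X$, is isomorphic
to $C_\bullet(\Sigma_X;\Bbbk)\to\Bbbk_X$ as a complex of modules.
\end{enumerate}
\end{Prop}
\begin{proof}
By extension of scalars, we may assume that $\Bbbk=\mathbb Z$. Fix $X$. For
each $Y\geq X$, let $o_Y\in C_\bullet(\Sigma_X)$ be the cell $e_Y$ with some
orientation, the vertex $e_X$ being oriented positively. Define
\[
\theta_X\colon M(X)\to C_\bullet(\Sigma_X),\qquad
\theta_X[b]=b\,o_Y\quad(b\in L_Y).
\]
By Lemma~\ref{l:basic}(3), $b$ maps the closed cell $e_Y$ isomorphically onto
the closed cell $b$. Thus $b\,o_Y$ is the cell $b$ with an orientation, and
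$\theta_X$ is bijective. It respects degrees and augmentations. If
$\sigma(a)\geq Y$, then $a\theta_X[b]=\theta_X[ab]$. Otherwise
$a\theta_X[b]=0$, because either $a\notin B_{\geq X}$ or the cell $ab$ has
smaller dimension than $b$. So $\theta_X$ is a module isomorphism, whichever
orientations were chosen.

Make any choice for $X=\wh 0$, and let $d$ correspond to the boundary map of
$\Sigma$ under $\theta_{\wh 0}$. Then $d[b]=\sum_{a\lessdot b}\pm[a]$ by~(T2),
and~(1) follows from Proposition~\ref{p:graded}.

For general $X$, we choose the $o_Y$ by induction on $q=\rk[X,Y]\geq1$ so that
$\theta_X$ is a chain map. Since $B_{\geq X}$ is an upper set of $B$, the chain
$z=\theta_X(d[e_Y])$ is the sum of the $(q-1)$-faces of $e_Y$ in $\Sigma_X$,
with coefficients $\pm1$. It is a reduced cycle. For $q=1$ this holds because
$\lambda_Xd$ vanishes on $\mathbb ZL_Y$ by Lemma~\ref{l:hom}, and for $q>1$ it
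follows from the inductive hypothesis and $d^2=0$. By~(T2), we may choose $o_Y$
to have boundary $z$. Then $\theta_X$ commutes with the differentials on
$[e_Y]$, and hence on the module $\mathbb ZL_Y$ that it generates.
\end{proof}

\subsection{The identity element and exactness}
Since $\Sigma_X$ is connected, Proposition~\ref{p:chains} gives
$\ker\lambda_X=dM_1(X)$. Therefore, in the complex $M(X)$,
\begin{equation}\label{e:connected}
\Bbbk L_X=\Bbbk[e_X]\oplus dM_1(X).
\end{equation}

\begin{Thm}\label{t:res}
The element $\eta=\Phi^{-1}(c)$ is an identity of $\Bbbk B$. For each $X$, the
complex $C_\bullet(\Sigma_X;\Bbbk)\to\Bbbk_X$ is a projective resolution. In
particular, $\Sigma_X$ is acyclic.
\end{Thm}
\begin{proof}
From $\eta c=c$ we get $\Phi(x\eta)=\Phi(x)$ for all $x$, so $\eta$ is a right
identity. Comparing components, we also get $\eta[e_X]=[e_X]$ for all $X$. If
$\eta$ acts as the identity on $\Bbbk L_Y$ for all $Y>X$, then it does so on
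$dM_1(X)$, and hence on $\Bbbk L_X$ by~\eqref{e:connected}. By descending
induction, $\eta$ acts as the identity on $M\cong\Bbbk B$. Thus it is a left
identity as well.

The modules $\Bbbk L_Y$ are summands of $\Bbbk B$, so the chain modules are
projective. An element $a\in B_{\geq X}$ maps all of $\Sigma_X$ into the closed
cell $a$, which is a ball. Hence every element of $B$ annihilates the reduced
homology of $\Sigma_X$. So does the identity $\eta$, being a linear combination
of them, and therefore the reduced homology is zero. Acyclicity is the case
$\Bbbk=\mathbb Z$.
\end{proof}

\section{The quiver presentation and global dimension}\label{s:quiver}
We now compare the complexes $M(X)$ with their analogues over $\Bbbk Q/I$.
Paths are composed from right to left, and $\varepsilon_X$ is the empty path at
$X$. Let $\alpha\in\Bbbk Q$ be the sum of all arrows. Then $\alpha^2$ is the
sum of all paths of length two, so $I=(\alpha^2)$.

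\subsection{The presentation}
Put $A=\Bbbk B$, identify $A$ with $M$ by means of $\Phi$, and write $\eta_Y$
for the element of $A$ corresponding to $[e_Y]$. Then $1=\sum_Y\eta_Y$ is the
decomposition of $1$ along a direct sum of left ideals. Consequently, the
$\eta_Y$ are orthogonal idempotents and $\Bbbk L_Y=A\eta_Y$. The endomorphism
$d$ of the regular module is right multiplication by $\delta=d(1)$, and
Proposition~\ref{p:chains}(1) says that
\begin{equation}\label{e:delta}
\delta^2=0\qquad\text{and}\qquad
\delta=\sum_{X\lessdot Y}\eta_Y\delta\eta_X.
\end{equation}

\begin{Rmk}
The formula for $\Phi(e_X)$ reads $e_X=\eta_X+\sum_{Y<X}e_X\eta_Y$. So the
$\eta_X$ are the idempotents that Saliola~\cite{SalQuiver} defines by
recursion.
\end{Rmk}

\begin{Thm}\label{t:pres}
The assignments $\varepsilon_X\mapsto\eta_X$ and
$(X\to Y)\mapsto\eta_Y\delta\eta_X$ induce an isomorphism
$\varphi\colon\Bbbk Q/I\to\Bbbk B$.
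\end{Thm}
\begin{proof}
Put $R=\Bbbk Q/I$. The assignments define a homomorphism $\Bbbk Q\to A$. By
\eqref{e:delta}, it sends $\alpha$ to $\delta$ and factors through $R$. We show
by descending induction on $X$ that
$\varphi\colon R\varepsilon_X\to A\eta_X$ is bijective.

Right multiplication by $\alpha$ is a differential on $R$, which we also call
$d$. It maps $R\varepsilon_Y$ into $\bigoplus_{Z\lessdot Y}R\varepsilon_Z$.
Factoring out the $R\varepsilon_Y$ with $Y\ngeq X$, we obtain a complex $R(X)$
with $R_q(X)=\bigoplus_{\rk[X,Y]=q}R\varepsilon_Y$, and $\varphi$ induces a
chain map
\[
\begin{array}{ccccc}
R_2(X)&\longrightarrow&R_1(X)&\longrightarrow&R\varepsilon_X\\
\big\downarrow&&\big\downarrow&&\big\downarrow\\
M_2(X)&\longrightarrow&M_1(X)&\longrightarrow&A\eta_X.
\end{array}
\]
The first two vertical maps are bijective by induction. A non-empty path
starting at $X$ begins with an arrow $X\to Y$, so
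$R\varepsilon_X=\Bbbk\varepsilon_X+dR_1(X)$. By~\eqref{e:connected}, the third
vertical map is therefore onto. Suppose that it kills $t\varepsilon_X+dx$,
where $t\in\Bbbk$ and $x\in R_1(X)$. Then $t=0$ and $d\varphi(x)=0$, again
by~\eqref{e:connected}. The bottom row is exact by Theorem~\ref{t:res}, so
$\varphi(x)=d\varphi(y)=\varphi(dy)$ for some $y\in R_2(X)$. Hence $x=dy$ and
$dx=0$, which proves injectivity.
\end{proof}

\subsection{Homological consequences}
Let $\Bbbk$ be a field. As $I$ is homogeneous, $A\cong\Bbbk Q/I$ is graded by
path length. Recall that such an algebra is \emph{Koszul} if each simple
module, placed in degree $0$, has a graded projective resolution whose $q$th
term is generated in degree $q$~\cite{BGS}.

\begin{Cor}\label{c:homological}
Over a field, $A$ is a basic Koszul algebra with quiver $Q$, its simple modules
are the $\Bbbk_X$, and items \textup{(7)--(9)} of Theorem~\ref{t:main} hold.
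\end{Cor}
\begin{proof}
Let $J$ be the ideal of $\Bbbk Q$ generated by the arrows. It is nilpotent,
because $Q$ has no directed cycles, and $I\subseteq J^2$. Therefore
$\rad A=J/I$, $A/\rad A\cong\Bbbk^\Lambda$ and $\rad A/\rad^2A\cong J/J^2$.
Thus $A$ is basic with quiver $Q$. The simple module at $X$ is the unique
simple quotient of $A\eta_X=\Bbbk L_X$, namely $\Bbbk_X$.

The differential of the resolution $M(X)\to\Bbbk_X$ is induced by right
multiplication by $\delta$, which has degree $1$. In particular, its image lies
in the radical, so the resolution is minimal. This is~(7). If we shift the
grading of each summand $A\eta_Y$ of $M_q(X)$ so that $\eta_Y$ has degree $q$,
then the differential preserves degrees. Hence $A$ is Koszul.

By Lemma~\ref{l:hom}, the complex $\Hom_A(M(X),\Bbbk_Y)$ is zero if
$Y\ngeq X$. Otherwise it consists of a single copy of $\Bbbk$, in degree
$\rk[X,Y]$. This gives~(8). Finally, the global dimension of a finite
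dimensional algebra is the largest projective dimension of a simple
module~\cite[Theorem~A.4.8]{ASS}. By~(7) and Proposition~\ref{p:graded}, this
is $\max_X\dim\Sigma_X=\dim\Sigma$.
\end{proof}

\section{Cohen-Macaulay intervals and the Koszul dual}\label{s:cm}
It remains to study the intervals of $\Lambda$. The first theorem of this
section depends only on Section~\ref{s:prelim}.

\subsection{The topology of the support semilattice}
Call a simplicial complex of dimension $m$ \emph{spherical} if it is
$(m-1)$-connected or, equivalently, homotopy equivalent to a wedge of
$m$-spheres. Here a point counts as an empty wedge, and the empty complex is
$S^{-1}$. A poset is \emph{homotopy Cohen-Macaulay} if its order complex and
all links in it are spherical. Their reduced homology then vanishes below the
top dimension, with any coefficients, so the poset is Cohen-Macaulay.

\begin{Thm}\label{t:cm}
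Every open interval $(X,Y)$ of $\Lambda$ is homotopy Cohen-Macaulay.
\end{Thm}
\begin{proof}
The link of a chain in $(X,Y)$ is a join of order complexes of open intervals,
and a join of spherical complexes is spherical. So it is enough to prove that
$K=\|(X,Y)\|$ is always spherical. Its dimension is $n-2$, where $n=\rk[X,Y]$,
and we may assume that $n\geq3$. For $X\leq Z<Y$, put
\[
S_Z=\|\{b<e_Y\mid\sigma(b)\geq Z\}\|.
\]
This is the boundary of the cell $e_Y$ of $\Sigma_Z$, and hence is a sphere of
dimension $\rk[Z,Y]-1$. Note that $S_{Z'}\subseteq S_Z$ whenever $Z\leq Z'$.

Let $T=\|\{b<e_Y\mid\sigma(b)>X\}\|$, and let $V$ be the set of vertices of
$S_X$ of support $X$. Then $e_Ye_X\in V$, and no simplex contains two elements
of $V$, by Lemma~\ref{l:basic}(2). Pushing radially away from $V$ therefore
deforms $S_X\setminus V$ onto $T$. An $(n-1)$-sphere with a finite, non-empty
set of punctures is homotopy equivalent to a wedge of $(n-2)$-spheres. Thus $T$
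is $(n-3)$-connected.

The support map induces $\sigma\colon T\to K$. We construct a map
$s\colon K\to T$, one skeleton at a time, such that $s(\tau)\subseteq S_Z$ for
each simplex $\tau$ with least vertex $Z$. If $\tau$ has dimension $p$, then
$p\leq\rk[Z,Y]-1=\dim S_Z$. The map already defined on $\partial\tau$ takes
values in $S_Z$, and so it extends over $\tau$, because $S_Z$ is
$(p-1)$-connected.

Both $\sigma s$ and the identity of $K$ send such a simplex $\tau$ into
$\|[Z,Y)\|$. This subcomplex is a cone, and it contains the corresponding
subcomplexes for the faces of $\tau$. A homotopy between the two maps can
therefore be built one skeleton at a time in the same way. Since the identity
of $K$ factors through $T$ up to homotopy, $K$ is $(n-3)$-connected.
\end{proof}

\subsection{The Koszul dual}
Let $\Bbbk$ be a field. The \emph{Koszul dual} of $A\cong\Bbbk Q/I$ is
$A^!=\Bbbk Q^{op}/(I_2^\perp)$. Here $I_2$ is the degree two part of $I$, and
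the orthogonal complement is taken for the pairing in which the paths of length
two and their reversals are dual bases. The \emph{incidence algebra} of
$\Lambda^{op}$ is the quotient of $\Bbbk Q^{op}$ that identifies all parallel
paths.

\begin{Cor}\label{c:dual}
$A^!$ is the incidence algebra of $\Lambda^{op}$.
\end{Cor}
\begin{proof}
The space $I_2$ is spanned by the elements
$\varepsilon_Y\alpha^2\varepsilon_X$ with $\rk[X,Y]=2$, and each of these is
the sum of all paths from $X$ to $Y$. Hence $I_2^\perp$ is spanned by the
differences of parallel paths of length two. We must show that any two paths
from $Y$ to $X$ in $Q^{op}$ are equal in $A^!$. We use induction on
$n=\rk[X,Y]$, the cases $n\leq2$ being clear. Let $n\geq3$. By induction, all
such paths through a given $Z\in(X,Y)$ have the same image $p_Z$ in $A^!$.
Comparable elements $Z,Z'$ lie on a common path, so $p_Z=p_{Z'}$. As $(X,Y)$ is
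connected by Theorem~\ref{t:cm}, all the $p_Z$ coincide.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{t:main}]
Item~(1) and the existence of an identity are contained in
Theorem~\ref{t:res}. Items~(2), (3) and~(5) are given by
Proposition~\ref{p:graded}, Theorem~\ref{t:cm} and Theorem~\ref{t:pres},
respectively. Corollaries~\ref{c:homological} and~\ref{c:dual} give the
remaining assertions.
\end{proof}

\end{document}
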